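\documentclass[11pt,twoside]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{mathrsfs}
\usepackage[left=1.5in,top=1.5in,right=1.5in,bottom=1.55in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\OO}{\mathscr{O}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\theenumi}{\alph{enumi}}

\begin{document}

\title[Tame degenerations of Gushel-Mukai fourfolds]{Tame degenerations of Gushel-Mukai fourfolds, and fifteen lines on a cubic surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\"ohning and Graf von Bothmer showed that Gushel-Mukai fourfolds have no tame degenerations as conic bundles. We give a short proof that needs neither genus computations nor generic initial ideals. One of the two cubic components of the discriminant would have to contain fifteen lines, whereas a del Pezzo cubic symmetroid contains at most nine.
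\end{abstract}

\maketitle

\section{Introduction}\label{sIntroduction}

The ground field is $\C$ throughout.

\begin{definition}\label{dGM}
By a \emph{Gushel-Mukai fourfold} (\emph{GM fourfold}) we mean a smooth fourfold cut out on $\mathrm{Gr}(2,5)\subset \P^9$ by a hyperplane and a quadric.
\end{definition}

A general GM fourfold is birational to a conic bundle over $\P^3$ with a sextic discriminant surface. This suggests attacking its stable rationality by the specialization method of \cite{Voi15}, \cite{CT-P16}, using the results of \cite{ABBP16} on conic bundles with reducible discriminant. With this aim, B\"ohning and Graf von Bothmer \cite{BB17} introduced \emph{tame degenerations}. In these the discriminant is a union of two cubic symmetroids, and an auxiliary quartic $K$ is a Kummer surface; see Definition \ref{dTame}. Their main result is negative.

\begin{theorem}[{\cite[Thm.~2.25]{BB17}}]\label{tMain}
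Tame degenerations of GM fourfolds do not exist.
\end{theorem}

The very general GM fourfold has since been shown to be irrational by means of quantum cohomology \cite{BMP26}, but the only earlier proof of Theorem \ref{tMain} that we know is the original one. It computes the arithmetic genus of the curve along which the discriminant touches $K$, and bounds the drop in genus of a possibly nonreduced curve under resolution of the nodes. It then studies space sextics by generic initial ideals, to see that one of the cubics touches $K$ along a complete intersection.

The proof in Section \ref{sTame} avoids all three steps. A determinantal identity shows that the sixteen nodes of $K$ are divided between the two cubics, each of which vanishes to odd order at its own nodes. One cubic $f$ therefore has at most eight of them. Riemann-Roch on the K3 surface, applied to a class of degree $2$, then puts the equation of $K$ in the form $b^2-af$, and this gives fifteen distinct lines on the cubic. Besides standard tools, we use only two classical facts, stated in Remarks \ref{rLines} and \ref{rTropes}. No result of \cite{BB17} is assumed.

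Several ideas are borrowed. The contact with $K$, the goal of reaching the equation $b^2-af$, and the factorization that finds a line in a trope plane come from \cite[Lemmas 2.10, 2.23, Prop.~2.24]{BB17}. Obtaining contact from the minors of a symmetric matrix is classical, see \cite{Cat81}. The use of Riemann-Roch in Lemma \ref{lEquation} is standard in the theory of even sets of nodes; compare Endra\ss\ \cite{En98}, whose main theorem includes the fact that a weakly even set of six nodes on a quartic is cut out by a plane. What is new is the parity argument that makes this tool applicable, and the direct count of lines at the end. The parity argument also covers a case that is passed over in \cite{BB17}, see Remark \ref{rOrder}.

\section{Tame degenerations and lines on the discriminant}\label{sTame}

We first recall the set-up of \cite[\S 2]{BB17}.

\begin{definition}\label{dBundles}
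A \emph{GM vector bundle} on $\P^3$ is the cokernel $\EE$ of a nowhere vanishing section
\[
(\ell,\bar\sigma)\colon \OO \to \OO(1)\oplus \Omega^1(2).
\]
The associated \emph{null-correlation bundle} is the cokernel $\NN$ of $\bar\sigma\colon \OO\to\Omega^1(2)$.
\end{definition}

The section $\bar\sigma$ is a skew form on $\C^4$. If it had a zero, it would vanish on a line, and so have a common zero with $\ell$. Hence $\NN$ is a rank $2$ quotient bundle of the rank $3$ bundle $\EE$. With $h$ the hyperplane class, the Euler sequence gives
\[
c(\NN)=\frac{(1+h)^4}{1+2h}=1+2h+2h^2,\qquad c_1(\EE)=3h .
\]
A nowhere vanishing symmetric map $\varphi\colon\EE^\vee\to\EE$ defines a conic bundle over $\P^3$. Restricting $\varphi$ to the subbundle $\NN^\vee\subset \EE^\vee$ gives a symmetric map $\psi\colon \NN^\vee\to\NN$. We put
\[
\delta=\det\varphi,\quad \Delta=\{\delta=0\},\qquad k=\det\psi,\quad K=\{k=0\}.
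\]
The forms $\delta$ and $k$ have degrees $6$ and $4$.

\begin{definition}\label{dSurfaces}
A \emph{del Pezzo cubic symmetroid} is a normal cubic surface whose singularities are of type $4A_1$, $2A_1+A_3$ or $A_1+A_5$. A \emph{Kummer surface} is an irreducible quartic surface whose singular locus consists of $16$ nodes. A \emph{trope plane} of a Kummer surface is a plane that cuts it in a double conic.
\end{definition}

\begin{remark}\label{rLines}
The three types of del Pezzo cubic symmetroids contain $9$, $5$ and $2$ lines, respectively \cite[Table 9.1]{Dol12}.
\end{remark}

\begin{remark}\label{rTropes}
A Kummer surface has exactly $16$ trope planes. Any two of them have exactly two nodes in common, and any two nodes lie on exactly two of them. This is Kummer's $(16,6)$ configuration, see \cite[Ch.~I]{Hu05}, \cite[\S 10.3]{Dol12}, \cite[Prop.~1.12]{G-D94}.
\end{remark}

\begin{definition}[{\cite[Defs.~2.6, 2.15]{BB17}}]\label{dTame}
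A pair $(\EE,\varphi)$ as above is a \emph{tame degeneration} of GM fourfolds if
\begin{enumerate}
\item $\Delta$ is the union of two del Pezzo cubic symmetroids $\Delta_1$, $\Delta_2$;
\item $\Delta_1$ and $\Delta_2$ are both smooth along $\Delta_1\cap\Delta_2$;
\item $\varphi$ has rank at least $2$ outside a finite set;
\item $K$ is a Kummer surface.
\end{enumerate}
\end{definition}

The nonvanishing of $\varphi$ is no extra restriction here: a zero of $\varphi$ would be a point of multiplicity at least $3$ on $\Delta$, which (a) and (b) exclude.

For the rest of the paper we \textbf{assume (c) and (d), that $\varphi$ vanishes nowhere, and that $\delta=f_1f_2$ with irreducible cubic forms $f_1,f_2$}. We write $\Delta_i=\{f_i=0\}$. Every tame degeneration satisfies these assumptions.

In a local frame of $\EE^\vee$ whose first two vectors span $\NN^\vee$ we have
\[
\varphi=\begin{pmatrix} x&y&u\\ y&z&v\\ u&v&w\end{pmatrix},\qquad
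\psi=\begin{pmatrix} x&y\\ y&z\end{pmatrix},\qquad k=xz-y^2 .
\]
Setting $m=xw-u^2$ and $g=xv-yu$, and expanding the determinant, we get
\begin{align}
\delta&=wk-(v^2x-2uvy+u^2z),\label{fExpand}\\
x\delta&=km-g^2.\label{fSquare}
\end{align}

\begin{lemma}\label{lNodes}
The zeros of $\psi$ are exactly the nodes of $K$, and $x,y,z$ are local coordinates on $\P^3$ at each of them.
\end{lemma}

\begin{proof}
A zero of $\psi$ is a singular point of $K$, hence a node. The quadratic part of $xz-y^2$ at this point thus has rank $3$, so $x,y,z$ are local coordinates. Therefore the section $\psi$ of $\Sym^2\NN$ has only simple zeros. Their number is
\[
c_3(\Sym^2\NN)=4c_1(\NN)c_2(\NN)=16,
\]
so every node is among them.
\end{proof}

Let $\tilde K$ be the K3 surface obtained by blowing up the nodes of $K$, and let $H$ be the pull-back of the hyperplane class. We write $E_p$ for the $(-2)$-curve over a node $p$, and $E_\Sigma=\sum_{p\in\Sigma}E_p$ for a set $\Sigma$ of nodes. For a form $F$ not divisible by $k$, we denote by $\Div(F)$ the divisor of its pull-back to $\tilde K$.

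\begin{lemma}\label{lParity}
Let $\Sigma_i$ be the set of nodes of $K$ that lie on $\Delta_i$. Then $\Sigma_1$ and $\Sigma_2$ partition the $16$ nodes, and there are effective divisors $D_i$ on $\tilde K$ with
\[
\Div(f_i)=2D_i+E_{\Sigma_i},\qquad i=1,2.
\]
\end{lemma}

\begin{proof}
Let $p$ be a node of $K$, and use the coordinates $x,y,z$ of Lemma \ref{lNodes}. By \eqref{fExpand}, $\delta(p)=0$, and the linear part of $\delta$ at $p$ is nonzero unless $u(p)=v(p)=0$. In the latter case $w(p)\ne0$, because $\varphi(p)\neq 0$, and the quadratic part of $\delta$ is the irreducible form $w(p)(xz-y^2)$. In neither case is $\delta$ a product of two functions vanishing at $p$. So exactly one $f_i$ vanishes at $p$. On $K$ we have $x\delta=-g^2$ by \eqref{fSquare}, and $x$ has order $1$ along $E_p$. Hence $\delta$, and with it this $f_i$, has odd order along $E_p$.

Now let $Z$ be an irreducible curve in $K\cap\Delta$. By (c) there is a point $p\in Z$, not a node of $K$, at which $\varphi$ has rank $2$. Since $\psi(p)\neq0$, we may choose the frame so that $x(p)\ne0$. Then \eqref{fSquare} shows that $\delta|_K$ has even order along $Z$, and that $g(p)=0$. Clearing the first row and column of $\varphi$ with the pivot $x$ leaves the block
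\[
\frac1x\begin{pmatrix} k&g\\ g&m\end{pmatrix}.
\]
This block has rank $1$ at $p$, so $m(p)\ne0$. Differentiating \eqref{fSquare} at $p$ gives $x\,d\delta=m\,dk\neq0$. Thus only one of $f_1,f_2$ vanishes at $p$, and both have even order along $Z$.
\end{proof}

\begin{lemma}\label{lEquation}
Let $f$ be an irreducible cubic form with $\Div(f)=2D+E_\Sigma$, where $D$ is effective and $\Sigma$ is a set of at most $8$ nodes. Then
\[
k=b^2-af
\]
for a quadratic form $b$ and a nonzero linear form $a$ that vanishes on $\Sigma$.
\end{lemma}

\begin{proof}
Put $L=D-H$. Then $2L$ is linearly equivalent to $H-E_\Sigma$, so
\[
L\cdot H=2,\qquad L^2=1-\tfrac12|\Sigma| .
\]
The intersection form of a K3 surface is even. Hence $|\Sigma|$ is $2$ or $6$, and $L^2\ge-2$. Riemann-Roch gives $h^0(L)+h^0(-L)\ge 2+L^2/2\geq 1$, and $h^0(-L)=0$ because $H$ is nef. So $L$ is linearly equivalent to an effective divisor $T$.

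Since $K$ is a normal surface in $\P^3$, every member of $|dH|$ is cut out by a form of degree $d$. In particular there are a linear form $a$ and a quadratic form $b$ with
\[
\Div(a)=2T+E_\Sigma\in|H|,\qquad \Div(b)=D+T+E_\Sigma\in|2H| .
\]
Then $a$ vanishes on $\Sigma$, and $\Div(af)=\Div(b^2)$. After rescaling $a$ we therefore have $b^2-af=\lambda k$ for some $\lambda\in\C$. As $af$ is not a square, $\lambda\ne0$, and we absorb $\lambda$ into $a$ and $b$.
\end{proof}

\begin{theorem}\label{tLines}
One of the cubics $\Delta_1$, $\Delta_2$ contains at least $15$ lines. In particular, there is no tame degeneration of GM fourfolds.
\end{theorem}

\begin{proof}
By Lemma \ref{lParity} we may assume that $|\Sigma_1|\le8$, and apply Lemma \ref{lEquation} to $f=f_1$. Thus $k=b^2-af$. The plane $P_0=\{a=0\}$ is a trope plane, and it contains every node of $K$ that lies on $\Delta_1$.

Let $P$ be one of the other $15$ trope planes, and write $k|_P=q^2$. On $P$ we have
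\[
af=(b-q)(b+q),
\]
and neither $a$ nor $f$ vanishes identically. The linear form $a|_P$ divides one of the two quadrics on the right, and the quotient is a linear factor of $f|_P$. So $P$ contains a line $\ell_P\subset \Delta_1$.

Suppose that $\ell_P=\ell_{P'}$ with $P\ne P'$. This line is then $P\cap P'$, so it passes through two nodes of $K$ by Remark \ref{rTropes}. These nodes lie on $\Delta_1$, hence on $P_0$. They now lie on the three trope planes $P_0,P,P'$, which contradicts Remark \ref{rTropes}.

The $15$ lines $\ell_P$ are therefore distinct. By Remark \ref{rLines}, $\Delta_1$ is not a del Pezzo cubic symmetroid, and Theorem \ref{tMain} follows.
\end{proof}

\begin{remark}\label{rOrder}
In the proof of \cite[Lemma 2.18]{BB17}, the order of $\delta$ along $E_p$ is identified with the multiplicity of $\Delta$ at $p$. These numbers differ when $u(p)=v(p)=0$. In that case $\Delta$ has a node with the same tangent cone as $K$, so the multiplicity is $2$, while the order is at least $3$ by \eqref{fExpand}. Our proof includes this case, since it uses only the parity of the order.
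\end{remark}

\begin{remark}\label{rSplit}
The proof also shows that the double cover of $\Delta_1$ defined by the conic bundle splits. Indeed, $\det\psi=b^2$ is a nonzero square in $\C(\Delta_1)$. So the generic conic over $\Delta_1$, a pair of lines, meets the line $\P(\NN^\vee)$ in two distinct rational points, one on each component. The degeneration criterion \cite[Thm.~1.2]{BB17} requires nonsplit covers of both components of the discriminant. Under (c) and (d) it therefore applies to no pair of irreducible cubics, whether they are symmetroids or not.
\end{remark}

\end{document}
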